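\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{setting}[theorem]{Setting}

\begin{document}

\begin{frontmatter}

\title{Intersections of quadratic transforms and the integrally closed overrings of a Noetherian domain of dimension two}
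\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a regular local ring $D$ of dimension two, we classify the rings obtained by intersecting points of the quadratic tree $Q(D)$. They form a complete Boolean algebra, and every integrally closed local overring of $D$ is a localization of one of them. We determine which are Noetherian and which have Noetherian spectrum, and we answer in the negative the question of Heinzer, Loper and Olberding whether these conditions agree. The results rest on an analogue of Runge's theorem for spaces of valuation rings. This theorem also yields a classification of the integrally closed overrings of an arbitrary Noetherian domain of dimension two.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $D$ be a regular local ring of dimension 2. Its 2-dimensional regular local overrings, ordered by inclusion, are the points of the quadratic tree $Q(D)$. Each subset $\U$ of $Q(D)$ defines a ring $\OO_\U=\bigcap_{\alpha\in\U}\alpha$, and $\R(D)$ denotes the family of these rings.

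Heinzer, Loper and Olberding study this family in \cite{HLO}. They characterize the Noetherian subspaces of $Q(D)$ \cite[Theorem~5.6]{HLO} and give a sufficient condition for $\OO_\U$ to be Noetherian \cite[Theorem~5.10]{HLO}. They also realize each minimal valuation overring of $D$ as a localization of a ring in $\R(D)$ \cite[Theorem~6.8]{HLO}. They ask whether a ring in $\R(D)$ with Noetherian spectrum must be Noetherian \cite[Question~6.19]{HLO}.

The Noetherian members of $\R(D)$ are described by projective models in \cite{HO}. In \cite{HLOT2}, Heinzer, Loper, Olberding and Toeniskoetter prove that intersections of incomparable points are irredundant, and they classify the integrally closed \emph{local} overrings of $D$. The classification of all integrally closed overrings of $D$ is the stated aim of their continuing project \cite{HLOT3}. For rings between $\mathbb Z[X]$ and $\mathbb Q[X]$, see \cite{LT,CP}.

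The two goals of this paper are to classify the integrally closed overrings of every 2-dimensional Noetherian domain, and to deduce the structure of $\R(D)$.

Let $A$ be a normal Noetherian domain of dimension 2, and give the set $\Zar(A)$ of its valuation overrings the inverse topology. A \emph{hole} of a closed set $Z$ is a connected component of $\Zar(A)\setminus Z$ that contains no essential valuation ring of $A$. In Sections~\ref{sec3} and~\ref{sec4} we prove:
\begin{enumerate}
\item If $A$ is regular or excellent, the valuation overrings of $\bigcap_{V\in Z}V$ are obtained from a nonempty closed set $Z$ by filling in its holes (Theorem~\ref{runge}). Thus the integrally closed overrings of $A$ correspond to the nonempty closed sets without holes.
\item For arbitrary $A$ the same is true, provided holes are taken on the analytic components of $A$ (Theorem~\ref{general} and Corollary~\ref{classification}). Example~\ref{nagata} shows that this modification is needed.
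\end{enumerate}
The first statement parallels the description of the polynomial hull of a compact subset of $\mathbb C$, with the essential valuation rings in the role of the point at infinity. Its geometric ingredient, Lemma~\ref{existence}, adapts a classical argument of Zariski \cite{Z}; compare \cite{GL,Sch} for surfaces over a field. The passage to completions is in the spirit of Nagata's theorem on complements of curves in affine surfaces, as treated in \cite{Br}.

In Sections~\ref{sec5}--\ref{sec7} we turn to $\R(D)$, with no hypothesis on $D$ or its residue field. Theorem~\ref{tree} reads off the valuation overrings of $\OO_\U$ from the position of $\U$ in the tree. It follows that $\R(D)$ is a complete Boolean algebra, and that its members are the integrally closed overrings whose space of valuation overrings is the closure of an open set, together with the quotient field.

Theorems~\ref{spectrum} and~\ref{noetherian} give necessary and sufficient conditions for $\OO_\U$ to have Noetherian spectrum and to be Noetherian. Irrational valuations account for the entire difference between the two properties. Question~6.19 of \cite{HLO} has a positive answer for rings defined by Noetherian subspaces (Corollary~\ref{positive}), but for every $D$ it has a negative answer in general (Theorem~\ref{counter}). Finally, Theorem~\ref{localization} extends \cite[Theorem~6.8]{HLO} from minimal valuation rings to all integrally closed local overrings.

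\section{Notation and Terminology}

Local rings are not assumed to be Noetherian, and $\m_S$ is the maximal ideal of a local ring $S$. An element $f$ has a \emph{pole} at $S$ if $1/f\in\m_S$.

\begin{notation}\label{notation}
Let $A$ be a normal Noetherian domain of dimension 2 with quotient field $F$.
\begin{enumerate}
\item For an overring $R$ of $A$, $\Zar(R)$ is the set of valuation overrings of $R$, including $F$. If $R$ is local, $\Val(R)$ is the set of those that dominate $R$. For a set $Z$ of overrings, $\OO_Z$ is their intersection, and $\OO_\emptyset=F$.
\item For $f\in F$ put $\V(f)=\{V\in\Zar(A)\mid f\notin V\}$. These sets generate the \emph{inverse topology}. Together with their complements they generate the \emph{patch topology}, which is compact and Hausdorff \cite{FFL}. \emph{Unless we say otherwise, $\Zar(A)$ carries the inverse topology.}
\item A \emph{basic closed set} is a finite union of sets $\Zar(A[f_1,\dots,f_n])$. Every closed set is a directed intersection of basic closed sets, and every nonempty closed set contains $F$. Each $\Zar(R)$ is closed, so $\OO_Z$ depends only on the closure of $Z$.
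\item A \emph{hole} of a closed set $Z$ is a connected component of $\Zar(A)\setminus Z$ containing no ring $A_\p$ with $\p$ of height one.
\end{enumerate}
\end{notation}

\begin{facts}\label{facts}
We use the following known results.
\begin{enumerate}
\item The normalization of a Noetherian domain is a Krull domain \cite[(33.10)]{Nag}. An overring of a 2-dimensional Noetherian domain has dimension at most 2, and if it is a Krull domain, it is Noetherian \cite[Theorem~9]{He}.
\item A family of DVRs of finite character that defines a Krull domain contains all its essential valuation rings \cite[Theorem~12.3]{Mat}.
\item If $S$ is an integrally closed local domain, then $\Val(S)$ is connected in the Zariski topology \cite[Theorem~1.1]{HLOT1}. For $S$ an overring of $A$, it is then connected in the inverse topology as well. Indeed, $\Val(S)$ is patch compact, so the two pieces of a partition into inverse open sets would be Zariski closed in $\Val(S)$.
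\end{enumerate}
\end{facts}

\section{The inverse topology of $\Zar(A)$}\label{sec3}

\begin{setting}\label{models}
In this section we assume that $A$ has a nonsingular projective model. This holds if $A$ is regular, and by \cite{L2} it holds if $A$ is excellent. By a \emph{model} we mean a nonsingular projective model over $A$, with its Zariski topology. We identify its points with their local rings.
\begin{enumerate}
\item The domination map $d_X:\Zar(A)\to X$ is surjective. A point $\xi\in X$ is a subring of $V$ if and only if $\xi$ is in the closure of $d_X(V)$. For a closed set $Y\subseteq X$ we write $[Y]=d_X^{-1}(Y)$.
\item Any two models are dominated by a third. If $X'$ dominates $X$, the map $X'\to X$ is closed and surjective with connected fibers. Hence preimages of connected closed sets are connected.
\item Each $f\in F^\times$ is \emph{determined} on some model, in the sense that each point of the model contains $f$ or $1/f$ \cite[Theorem~26.1]{L1}. On such a model the divisors of zeros and of poles of $f$ are disjoint, and $\V(f)=[Y]$, where $Y$ is the support of the polar divisor.
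\item A prime divisor on $X$ is \emph{horizontal} if its local ring is an essential valuation ring of $A$, and \emph{vertical} otherwise. By the dimension formula, the vertical prime divisors are the one-dimensional components of the fibers of $X\to\Spec A$. The intersection form on the vertical prime divisors over a maximal ideal is negative definite \cite[Lemma~14.1]{L1}.
\end{enumerate}
\end{setting}

\begin{lemma}\label{basis}
The sets $[Y]$, with $Y$ a connected closed subset of a model, are connected and form a basis of open sets of $\Zar(A)$. Two rings lie in the same component of an open set $\Omega$ if and only if both lie in one such set $[Y]\subseteq\Omega$.
\end{lemma}

\begin{proof}
For closed $Y\subseteq X$, the set $X\setminus Y$ is a finite union of affine open sets. So $[Y]$ is the complement of a basic closed set; in particular it is open and patch compact. By items 2 and 3 of Setting~\ref{models}, the sets $[Y]$ are closed under finite unions and intersections and include the sets $\V(f)$. They therefore form a basis. Since $Y$ has finitely many components, the connected $Y$ suffice.

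Let $Y$ be connected, and suppose $[Y]$ is the disjoint union of two nonempty open sets. Both are patch compact, so they have the form $[Y_1]$ and $[Y_2]$ on one model $X'$ dominating $X$. Then $Y_1$ and $Y_2$ disconnect the preimage of $Y$ in $X'$, which is impossible.

Finally, lying in a common set $[Y]\subseteq\Omega$ with $Y$ connected is an equivalence relation on $\Omega$. Its classes are open and connected, so they are the components.
\end{proof}

The next two lemmas identify the open sets on which a rational function can have its poles.

\begin{lemma}\label{maximum}
For $f\in F^\times$, every component of $\V(f)$ contains an essential valuation ring of $A$.
\end{lemma}

\begin{proof}
Choose a model on which $f$ is determined. By Lemma~\ref{basis}, a component of $\V(f)$ is $[Y]$ for a connected component $Y$ of the support of the polar divisor. Let $G$ be the part of that divisor supported on $Y$. Suppose all components of $G$ are vertical. Then they lie over one maximal ideal. Since $\operatorname{div}(f)=-G$ near $Y$, each component $E$ of $G$ satisfies $G\cdot E=-\operatorname{div}(f)\cdot E=0$. Thus $G\cdot G=0$, contrary to negative definiteness.
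\end{proof}

\begin{lemma}\label{existence}
Let $Y\ne X$ be a connected closed subset of a model $X$, and assume that $Y$ contains a horizontal prime divisor. For each $V\in[Y]$ there is $f\in F$ with $V\in\V(f)\subseteq[Y]$.
\end{lemma}

\begin{proof}
Being connected, $Y$ is a union of prime divisors. Let $H_0$ be the sum of the horizontal ones. Order the vertical ones as $E_1,\dots,E_r$ so that $E_j$ meets $H_0\cup E_1\cup\dots\cup E_{j-1}$. Define $H_j=n_jH_{j-1}+E_j$ for positive integers $n_j$. Since $H_{j-1}\cdot E_j>0$, we can choose $n_j$ so that $H_j\cdot E_j>0$. By induction, $H_j\cdot E_i>0$ for all $i\le j$.

Put $H=H_r$, an effective divisor with support $Y$. The fibers of the proper map $H\to\Spec A$ have dimension at most one, and $\OO_H(H)$ has positive degree on each of their one-dimensional components. So $\OO_H(H)$ is ample on each fiber, and hence ample \cite[Th\'eor\`eme~4.7.1]{EGA}. For large $n$, therefore, $\OO_H(nH)$ is generated by global sections and has vanishing $H^1$. The exact sequences
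$$0\to\OO_X((n-1)H)\to\OO_X(nH)\to\OO_H(nH)\to0$$
show that the maps
$$H^1(X,\OO_X((n-1)H))\to H^1(X,\OO_X(nH))$$
are surjective for large $n$. These are finitely generated $A$-modules, so the maps are eventually bijective. Thus for large $n$ every global section of $\OO_H(nH)$ lifts to $X$.

Let $\xi=d_X(V)$, and let $h\in\m_\xi$ be a local equation of $H$. By Nakayama's lemma, some $f\in H^0(X,\OO_X(nH))\subseteq F$ generates the stalk $h^{-n}\xi$. Then $f$ has a pole at $\xi$, so $f\notin V$. On the other hand, $f$ belongs to every point of $X\setminus Y$.
\end{proof}

\begin{theorem}\label{runge}
Assume Setting~\ref{models}, and let $Z$ be a nonempty closed subset of $\Zar(A)$. Then $\Zar(\OO_Z)$ is the union of $Z$ and its holes. Consequently, $R\mapsto\Zar(R)$ is a bijection from the integrally closed overrings of $A$ onto the nonempty closed sets without holes.
\end{theorem}

\begin{proof}
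Suppose $f\in\OO_Z\setminus V$. Then $\V(f)$ contains $V$ and is disjoint from $Z$. By Lemma~\ref{maximum}, $V$ is not in a hole.

Conversely, suppose $V$ is neither in $Z$ nor in a hole. Lemma~\ref{basis} gives a connected closed subset $Y$ of a model $X$ such that $[Y]$ is disjoint from $Z$ and contains both $V$ and an essential valuation ring of $A$. Since $Z$ is nonempty, $Y\neq X$. The element $f$ of Lemma~\ref{existence} lies in $\OO_Z\setminus V$.

The last statement follows because an integrally closed domain is the intersection of its valuation overrings.
\end{proof}

\section{Overrings of an arbitrary Noetherian domain of dimension two}\label{sec4}

We now drop the assumption that $A$ has a nonsingular model.

\begin{notation}\label{analytic}
Let $\m$ be a maximal ideal of $A$ of height 2, and let $P$ be a minimal prime of the completion $\widehat{A_\m}$. We call the normalization $A'$ of $\widehat{A_\m}/P$ an \emph{analytic component} of $A$ at $\m$. There are finitely many at each $\m$.

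Since $A_\m$ is Cohen--Macaulay, $A'$ is a complete normal local domain of dimension 2. It is excellent, so Theorem~\ref{runge} applies to it. By flatness, $A\subseteq A'$. The restriction map
$$\rho=\rho_{A'}:\Zar(A')\to\Zar(A),\qquad V'\mapsto V'\cap F,$$
is continuous in both the inverse and the patch topology.
\end{notation}

\begin{lemma}\label{lift}
Let $Z$ be a nonempty basic closed set, and let $V\notin Z$ be a valuation overring of $\OO_Z$. Then the center $\m$ of $V$ on $A$ has height 2. Moreover, there are an analytic component $A'$ at $\m$ and a ring $V'\in\Zar(A')$ such that $\rho(V')=V$ and $\OO_{\rho^{-1}(Z)}\subseteq V'$.
\end{lemma}

\begin{proof}
The ring $B=\OO_Z$ is the intersection of the normalizations of finitely many finitely generated overrings of $A$. By Facts~\ref{facts}, $B$ is a normal Noetherian domain whose essential valuation rings all lie in $Z$. Let $S$ be the localization of $B$ at the center of $V$. Since $V\notin Z$, we have $\dim S=2$. Hence $A_\m$ is neither a DVR nor a field, and $\m$ has height 2.

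We first extend $V$ to an analytic component of $S$. The ring $C=V\otimes_S\widehat S$ is faithfully flat over $V$. Choose a prime $N$ of $C$ over $\m_V$ and a minimal prime $N_0\subseteq N$. By flatness $N_0\cap V=0$. So $N_0$ corresponds to a minimal prime of $F\otimes_S\widehat S$, which is a localization of $\widehat S$. Thus $C/N_0$ has the same quotient field as an analytic component $S'$ of $S$. A valuation overring $V''$ dominating $(C/N_0)_N$ contains $S'$ and satisfies $V''\cap F=V$.

Let $\q$ be the kernel of the local homomorphism $\widehat{A_\m}\to\widehat S\to S'$. Then $\q\cap A=0$, and we claim that $\q$ is a minimal prime. If not, $\widehat{A_\m}/\q$ is a complete local domain of dimension one. It is dominated by exactly one valuation ring of its quotient field, so all members of $\Val(S')$ have the same restriction to $F$. But a system of parameters $s,t$ of $S$ is a regular sequence in $S'$. Hence $(\m_{S'},s/t)$ is a proper ideal of $S'[s/t]$, and likewise with $s$ and $t$ interchanged. So $s/t$ has a pole at one member of $\Val(S')$ and $t/s$ has a pole at another. This contradiction proves the claim.

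The analytic component $A'$ defined by $\q$ is thus a subring of $S'$. Let $F'$ be its quotient field, and put $V'=V''\cap F'$. Then $\rho(V')=V$.

Let $\p$ be a height one prime of $S'$. Since $\m_SS'$ is $\m_{S'}$-primary, $\p\cap S$ is not maximal. So $S'_\p\cap F$ is either $F$ or an essential valuation ring of $B$, and in both cases it lies in $Z$. Therefore $S'_\p\cap F'\in\rho^{-1}(Z)$. It follows that
$$\OO_{\rho^{-1}(Z)}\subseteq F'\cap\bigcap_\p S'_\p=F'\cap S'\subseteq V'.\qedhere$$
\end{proof}

\begin{theorem}\label{general}
Let $A$ be a normal Noetherian domain of dimension 2, and let $Z$ be a nonempty closed subset of $\Zar(A)$. The following are equivalent for $V\in\Zar(A)\setminus Z$.
\begin{enumerate}
\item $\OO_Z\subseteq V$.
\item For some analytic component $A'$ of $A$, the ring $V$ is the restriction of a valuation ring in a hole of $\rho_{A'}^{-1}(Z)$.
\end{enumerate}
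\end{theorem}

\begin{proof}
(2) $\Rightarrow$ (1) By Theorem~\ref{runge}, a valuation ring in such a hole contains $\OO_{\rho^{-1}(Z)}$, and this ring contains $\OO_Z$.

(1) $\Rightarrow$ (2) Write $Z$ as a directed intersection of basic closed sets $Z_i$ that do not contain $V$. Then $\OO_{Z_i}\subseteq V$, so Lemma~\ref{lift} applies to each $Z_i$. Let $L$ be the disjoint union of the finitely many spaces $\Zar(A')$, where $A'$ is an analytic component at the center of $V$. Put
$$L_i=\{V'\in L\mid \rho(V')=V\text{ and }\OO_{\rho^{-1}(Z_i)}\subseteq V'\}.$$
The sets $L_i$ are nonempty and patch closed, and $Z_i\subseteq Z_j$ implies $L_i\subseteq L_j$. By compactness they have a common member $V'$, say in $\Zar(A')$.

Let $f\in\OO_{\rho^{-1}(Z)}$. The patch compact set $\V(f)\subseteq\Zar(A')$ is disjoint from $\bigcap_i\rho^{-1}(Z_i)$, and hence from some $\rho^{-1}(Z_i)$. So $f\in V'$. Thus $V'$ contains $\OO_{\rho^{-1}(Z)}$ but is not in $\rho^{-1}(Z)$. By Theorem~\ref{runge} it lies in a hole.
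\end{proof}

\begin{corollary}\label{classification}
Let $A_0$ be any Noetherian domain of dimension 2, and let $A$ be its normalization. The maps $R\mapsto\Zar(R)$ and $Z\mapsto\OO_Z$ are mutually inverse bijections between:
\begin{enumerate}
\item the integrally closed overrings of $A_0$, and
\item the nonempty closed sets $Z\subseteq\Zar(A)$ such that $\rho_{A'}^{-1}(Z)$ has no holes for any analytic component $A'$ of $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Facts~\ref{facts}, $A$ is Noetherian, and it has the same integrally closed overrings as $A_0$. If $Z=\Zar(R)$, then $\rho^{-1}(Z)=\Zar(A'[R])$ has no holes by Theorem~\ref{runge}. If $Z$ is as in item 2, then $Z=\Zar(\OO_Z)$ by Theorem~\ref{general}.
\end{proof}

\section{The rings in $\R(D)$}\label{sec5}

From now on $D$ is a 2-dimensional regular local ring with quotient field $F$, maximal ideal $(x,y)D$ and residue field $k$. We write $\le$ for inclusion of points of $Q(D)$. The set $Q(\alpha)$ consists of the points $\beta\ge\alpha$, and $Q_1(\alpha)$ is the set of \emph{children}, or first quadratic transforms, of $\alpha$. The order valuation ring of $\alpha$ is $\ord_\alpha$. A point $\beta>\alpha$ is \emph{proximate} to $\alpha$ if $\beta\subseteq\ord_\alpha$. For $V\in\Zar(D)$, put $\down V=\{\alpha\in Q(D)\mid\alpha\subseteq V\}$.

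\begin{facts}\label{treefacts}
For items 1--4, see \cite{Ab}, \cite[Sections 2 and 3]{HLO} and \cite[Section~4]{HO}.
\begin{enumerate}
\item The set $X(D)$ of minimal valuation overrings consists of the members of $\Val(D)$ with residue field algebraic over $k$. Each $W\in X(D)$ is the union of its \emph{branch} $\down W$, and every infinite branch of the tree arises in this way. For any $V$, the set $\down V$ is the union of the branches of the $W\in X(D)$ contained in $V$. Each point is the intersection of the $W\in X(D)$ that dominate it.
\item The other members of $\Val(D)$ are the rings $\ord_\gamma$. The set $\down\ord_\gamma$ consists of the points $\le\gamma$ together with one infinite ray starting at each child of $\gamma$.
\item A point $\beta$ is proximate to at most two points. If $V\in\Val(D)$ contains $\beta$ without dominating it, then $V=\ord_\gamma$ for a point $\gamma$ to which $\beta$ is proximate.
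\item The models over $D$ are the blowups $X_T$ of the finite downsets $T\subseteq Q(D)$. The closed points of $X_T$ are the minimal elements of $Q(D)\setminus T$. Its vertical prime divisors are given by the rings $\ord_\tau$ with $\tau\in T$. They cross normally and their union is connected. In particular, $\Val(\alpha)=[\{\alpha\}]$ is open for every point $\alpha$.
\item For each point $\beta$ there is a height one prime $\p$ of $D$ such that $\beta\subseteq D_\p$ and every point contained in $D_\p$ is comparable with $\beta$ \cite[Lemma~3.4]{HLOT2}.
\end{enumerate}
\end{facts}

\begin{notation}
For $\U\subseteq Q(D)$, let $\Sigma(\U)$ be the set of points comparable with some member of $\U$. It is a downset without maximal elements.
\end{notation}

\begin{theorem}\label{tree}
Let $\U\subseteq Q(D)$ and $\Sigma=\Sigma(\U)$.
\begin{enumerate}
\item A valuation overring $V\ne F$ of $D$ contains $\OO_\U$ if and only if $\down V\cap\Sigma$ is infinite. In particular, $W\in X(D)$ contains $\OO_\U$ if and only if its branch lies in $\Sigma$.
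\item A point $\alpha$ contains $\OO_\U$ if and only if $Q(\alpha)\subseteq\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $\down V\cap\Sigma$ is infinite but there is $f\in\OO_\U\setminus V$. Choose a model $X=X_T$ on which $f$ is determined. Then $f$ has a pole at every point of the closure of $d_X(V)$. Some point of $\down V\cap\Sigma$ lies outside $T$, and so dominates a closed point $\xi$ of $X$. Then $\xi\subseteq V$, so $f$ has a pole at $\xi$. Also $\xi$ is comparable with some $\alpha\in\U$. The larger of $\xi$ and $\alpha$ contains $f$ and has $1/f$ in its maximal ideal, a contradiction.

Now suppose $T=\down V\cap\Sigma$ is finite. Let $Y$ be the closure of the center of $V$ on $X=X_T$. The closed points of $Y$ lie in $\down V\setminus T$, so none is in $\Sigma$. Pick one of them, $\xi$. By Facts~\ref{treefacts}.5, there is a horizontal prime divisor $\Gamma$ on $X$ whose only closed point is $\xi$. Lemma~\ref{existence} gives $f$ with $V\in\V(f)\subseteq[Y\cup\Gamma]$.

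Let $\alpha\in\U$, and let $W\in X(D)$ dominate $\alpha$. The center of $W$ on $X$ is a closed point comparable with $\alpha$. It lies in $\Sigma$, hence outside $Y\cup\Gamma$, and so $f\in W$. Therefore $f\in\alpha$. Thus $f\in\OO_\U\setminus V$, which proves item 1.

Item 2 follows because $\alpha$ is the intersection of the $W\in X(D)$ whose branches pass through $\alpha$.
\end{proof}

The ``only if'' part of item 2 also follows from \cite[Theorem~3.6]{HLOT2}. Item 2 shows that $\Sigma(\U)$ is the set of points lying below a point that contains $\OO_\U$. So $\Sigma(\U)$ and $\OO_\U$ determine each other.

\begin{corollary}\label{boolean}
We have $\OO_\U=\OO_{\U'}$ if and only if $\Sigma(\U)=\Sigma(\U')$. In particular, $\OO_\U=D$ if and only if every point is comparable with a member of $\U$.

Ordered by inclusion, $\R(D)$ is a complete Boolean algebra, and the complement of $\OO_\U$ is $\OO_{Q(D)\setminus\Sigma(\U)}$. Up to isomorphism this algebra depends only on $\kappa=\max(\aleph_0,|k|)$, and it has cardinality $2^\kappa$.
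\end{corollary}

\begin{proof}
The first two statements are immediate. Topologize $Q(D)$ by taking the upsets as open sets. Then $\Sigma(\U)$ is the closure of the upset generated by $\U$. By Theorem~\ref{tree}.2, its interior is the set of points containing $\OO_\U$. So $R\mapsto\{\alpha\mid R\subseteq\alpha\}$ is an order-reversing bijection from $\R(D)$ onto the regular open sets. These form a complete Boolean algebra, in which the complement of a set is the complement of its closure.

Every point has exactly $\kappa$ children, so the tree depends only on $\kappa$ and has $\kappa$ points. Distinct subsets of $Q_1(D)$ give distinct rings, so there are exactly $2^\kappa$ rings.
\end{proof}

\begin{corollary}\label{regularclosed}
An integrally closed overring $R\neq F$ of $D$ is in $\R(D)$ if and only if $\Zar(R)$ is the closure of an open subset of $\Zar(D)$.
\end{corollary}

\begin{proof}
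We show that for $\U\ne\emptyset$, the open set $\Omega_\U=\bigcup_{\alpha\in\U}\Val(\alpha)$ is dense in $\Zar(\OO_\U)$. Let $V\in\Zar(\OO_\U)$, and let $[Y]$ be a neighborhood of $V$. Since $\down V\cap\Sigma(\U)$ is infinite, $Y$ contains a closed point $\xi\in\Sigma(\U)$, as in the proof of Theorem~\ref{tree}. Then $\Val(\xi)\subseteq[Y]$, and $\Val(\xi)$ meets $\Omega_\U$.

Conversely, let $\Zar(R)$ be the closure of an open set $\Omega$, and let $\U$ be the set of points $\alpha$ with $\Val(\alpha)\subseteq\Omega$. Every nonempty open set contains some $\Val(\alpha)$. So $\Omega_\U$ is dense in $\Omega$, and $R=\OO_\U$.
\end{proof}

\section{Noetherian properties of the rings in $\R(D)$}\label{sec6}

\begin{lemma}\label{centers}
Let $R$ be an integrally closed overring of $D$, and let $V\in\Val(D)$ contain $R$, with center $P$ on $R$. Exactly one of the following holds.
\begin{enumerate}
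\item $R/P$ is algebraic over $k$. Then $P$ is maximal, and every $W\in X(D)$ with $W\subseteq V$ contains $R$ and has center $P$.
\item $R/P$ is transcendental over $k$. Then $V=R_P=\ord_\gamma$ for some point $\gamma$, and some $W\in X(D)$ with $W\subseteq V$ does not contain $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case $R/P$ is a field, and it lies in every valuation ring of $V/\m_V$ that contains $k$.

In the second case $V=\ord_\gamma$ for some $\gamma$. Let $f\in R$ have transcendental residue, and let $B\subseteq R$ be the normalization of $D[f]$. The center $\q$ of $V$ on $B$ is nonzero and nonmaximal, so $B_\q$ is a DVR. Hence $B_\q=R_P=V$. Some valuation ring of $V/\m_V$ contains $k$ but not the residue of $f$, and its preimage is the required $W$.
\end{proof}

\begin{definition}
In the second case of Lemma~\ref{centers} we call $V$ a \emph{boundary divisor} of $R$. We put $K(R)=\Zar(R)\cap\Val(D)$.

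Let $R=\OO_\U$ and $\Sigma=\Sigma(\U)$. By Theorem~\ref{tree}, $\ord_\gamma$ is a boundary divisor of $R$ if and only if it contains infinitely many points of $\Sigma$ and at least one point outside $\Sigma$.

A point is \emph{mixed} for $\U$ if it is in $\Sigma$ and lies below a point outside $\Sigma$. Equivalently, it is in $\Sigma$ and does not contain $R$. The mixed points form a downset $M(\U)$, and each of them lies strictly below a member of $\U$.
\end{definition}

\begin{theorem}\label{spectrum}
Let $R$ be an integrally closed overring of $D$. Then $\Spec R$ is Noetherian if and only if $R$ has finitely many boundary divisors and $K(R)$ has finitely many connected components.
\end{theorem}

\begin{proof}
The center map $K(R)\to\Spec(R/\m_DR)$ is surjective. Its fibers $\Val(R_P)$ are connected by Facts~\ref{facts}.3.

Assume $\Spec R$ is Noetherian. Then $\m_DR$ has finitely many minimal primes, and these include the centers of the boundary divisors. For such a minimal prime $P$, we show that the rings in $K(R)$ whose centers contain $P$ form a connected set. This is clear if $P$ is maximal. Otherwise $V=R_P$ is a boundary divisor. For each prime $P'\supsetneq P$, the composite construction gives $W\in\Val(R_{P'})$ with $W\subseteq V$. Since $V$ is in the closure of $\{W\}$, the set is again connected. So $K(R)$ has finitely many components.

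For the converse, let $P_1,\dots,P_s$ be the centers of the boundary divisors. Let $O$ be the open set of primes of $R/\m_DR$ containing none of the $P_i$. By Lemma~\ref{centers}, these primes are maximal. A quasicompact open subset of $O$ is patch closed and stable under specialization, so it is closed in $\Spec(R/\m_DR)$. It is therefore defined by an idempotent, and its preimage in $K(R)$ is open and closed. Since $K(R)$ has only finitely many such subsets, $O$ has a finite basis. Hence $O$ is finite.

Each $R/P_i$ lies between a polynomial ring $k[t]$ and a finite extension of $k(t)$, so it is Noetherian by the Krull--Akizuki theorem. The rings $R[1/x]$ and $R[1/y]$ are overrings of principal ideal domains. Thus $\Spec R$ is a finite union of Noetherian subspaces.
\end{proof}

We call a valuation ring \emph{irrational} if it has rank one and rational rank two.

\begin{theorem}\label{noetherian}
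The following are equivalent for $R=\OO_\U$, where $\U\subseteq Q(D)$.
\begin{enumerate}
\item $R$ is Noetherian.
\item $M(\U)$ is finite.
\item $\Spec R$ is Noetherian, and $M(\U)$ does not contain the branch of an irrational valuation ring.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\U\neq\emptyset$. Put $\Sigma=\Sigma(\U)$ and $M=M(\U)$. We use \cite[Theorem~7.4]{HO}: the normal Noetherian overrings of $D$ whose maximal ideals all have height 2 are the intersections of nonempty sets of closed points of a model.

(1) $\Rightarrow$ (2) A maximal ideal $P$ of height one would be invertible. Then $P^{-1}\not\subseteq\alpha$ for some $\alpha\in\U$, so $P\alpha\neq\alpha$, and $\alpha$ would contain the DVR $R_P$. This is impossible. Hence $R=\OO_{\U'}$ for a set $\U'$ of closed points of some $X_T$, and $\Sigma=\Sigma(\U')$. A point outside $T$ either dominates a member of $\U'$ or is comparable with none. So $M\subseteq T$.

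(2) $\Rightarrow$ (1) A point containing $R$ is not mixed, so it dominates a closed point $\xi$ of $X_M$. As $\xi\in\Sigma\setminus M$, we have $R\subseteq\xi$. Thus $R$ is an intersection of closed points of $X_M$.

Items 1 and 2 together imply item 3.

(3) $\Rightarrow$ (2) Suppose $M$ is infinite. By Theorem~\ref{spectrum} there are finitely many boundary divisors. So there is $\xi\in M$ such that no $\ord_\gamma$ with $\gamma\ge\xi$ is a boundary divisor. Choose $\alpha,\beta\ge\xi$ with $R\subseteq\alpha$ and $\beta\notin\Sigma$. Then $R\subseteq\ord_\alpha$, while $R\not\subseteq\ord_\beta$ by Theorem~\ref{tree}.

Blow up the points from $\xi$ to $\alpha$ and from $\xi$ to $\beta$. The resulting fiber over $\xi$ is connected. So two of its prime divisors meet at a point $\eta_0$, and their local rings $E_0,E_0'$ satisfy $R\subseteq E_0$ and $R\not\subseteq E_0'$. Given $\eta_n$ on $E_n$ and $E_n'$, define
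$$(E_{n+1},E'_{n+1})=\begin{cases}(\ord_{\eta_n},E_n')&\text{if }R\subseteq\ord_{\eta_n},\\ (E_n,\ord_{\eta_n})&\text{otherwise.}\end{cases}$$
Let $\eta_{n+1}$ be the child of $\eta_n$ lying on both $E_{n+1}$ and $E'_{n+1}$.

Since $E_n$ contains $R$ and is not a boundary divisor, $\eta_n\in\Sigma$. Since $\eta_n\subseteq E_n'$, the point $\eta_n$ does not contain $R$. Thus the branch of $W=\bigcup_n\eta_n$ lies in $M$, and $R\subseteq W$. We show that $W$ is irrational, contrary to item 3.

The sequence $E_n'$ is not eventually constant, since its final value would contain $W$ and hence $R$.

Suppose $E_n=E$ for all $n\ge n_0$. Each $\eta_n$ lies below a member of $\U$, and that member is not on the branch of $W$. So for infinitely many $n\ge n_0$, the point $\eta_n$ has a child $\zeta_n\in\Sigma$ different from $\eta_{n+1}$. This child is not contained in $E$. By Facts~\ref{treefacts}.3, the only rings in $\Val(D)$ that can contain $\zeta_n$ without dominating it are $E_n'$ and $\ord_{\eta_n}=E'_{n+1}$. Neither contains $R$. Therefore
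$$K(R)\cap\Val(\zeta_n)=K(R)\cap\Zar(\zeta_n),$$
and this set is open and closed in $K(R)$. It is nonempty because $\zeta_n\in\Sigma$. These infinitely many sets are pairwise disjoint, contrary to Theorem~\ref{spectrum}.

So both cases in the definition occur infinitely often. Let $u_n,v_n$ be regular parameters of $\eta_n$ defining $E_n,E_n'$. In the two cases we may take $(u_{n+1},v_{n+1})$ to be $(u_n,v_n/u_n)$ and $(u_n/v_n,v_n)$, respectively. The values of these pairs under $W$ are positive and follow the subtractive Euclidean algorithm, which changes sides infinitely often. Hence the values of $u_0$ and $v_0$ generate an ordered group isomorphic to $\mathbb Z+\mathbb Z\theta$ with $\theta$ real and irrational. The rational rank of $W$ is at most 2 by \cite[Theorem~1]{Ab}, so $W$ is irrational.
\end{proof}

\begin{corollary}\label{positive}
Let $\U$ be a Noetherian subspace of $Q(D)$ in the Zariski topology. Then $\OO_\U$ is Noetherian if and only if $\Spec\OO_\U$ is Noetherian.
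\end{corollary}

\begin{proof}
By \cite[Theorem~5.6]{HLO}, $\U\subseteq\down V_1\cup\dots\cup\down V_n$ for some $V_i\in\Val(D)$. Suppose the branch of an irrational valuation ring $W$ lies in $M(\U)$. Since $W$ has rank one, it is contained in no $V_i\ne W$. So some point $\gamma$ of its branch is contained in no $V_i\ne W$. Choose $\alpha\in\U$ above $\gamma$. Then $\alpha\subseteq W$, so $\alpha$ is mixed. This is impossible because $\OO_\U\subseteq\alpha$. Now apply Theorem~\ref{noetherian}.
\end{proof}

\section{Examples}\label{sec7}

We first show that the obstruction in Theorem~\ref{noetherian}.3 occurs. The construction is modeled on the familiar non-Noetherian monomial ring of a cone with an irrational edge.

\begin{theorem}\label{counter}
For every $D$, there is a local ring $R\in\R(D)$ that has Noetherian spectrum but is not Noetherian.
\end{theorem}

\begin{proof}
Fix a set $N$ of nonnegative integers that is infinite and has infinite complement. Put $\alpha_0=D$ and $(x_0,y_0)=(x,y)$. Let $\alpha_{n+1}$ be the child of $\alpha_n$ with regular parameters
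$$(x_{n+1},y_{n+1})=\begin{cases}(x_n/y_n,\;y_n)&\text{if }n\in N,\\ (x_n,\;y_n/x_n)&\text{if }n\notin N.\end{cases}$$
Let $W=\bigcup_n\alpha_n$, and define
$$\U=\bigcup_{n\in N}\bigl(Q_1(\alpha_n)\setminus\{\alpha_{n+1}\}\bigr),\qquad R=\OO_\U.$$
The set $\Sigma=\Sigma(\U)$ consists of the $\alpha_n$ and the points dominating a member of $\U$. Since the complement of $N$ is infinite, every $\alpha_n$ is mixed. By Theorem~\ref{noetherian}, $R$ is not Noetherian.

Put $G_n=\ord_{\alpha_n}$. Let $m$ be the first integer after $n$ such that $n$ and $m$ are both in $N$ or both outside $N$. The ray of $G_n$ that starts at $\alpha_{n+1}$ follows the branch of $W$ as far as $\alpha_m$. It then passes to a child of $\alpha_m$ other than $\alpha_{m+1}$. Hence $\down G_n\subseteq\Sigma$ if $n\in N$, and $\down G_n\cap\Sigma$ is finite if $n\notin N$. For a point $\gamma$ off the branch of $W$, the set $Q(\gamma)$ is either contained in $\Sigma$ or disjoint from it. So $R$ has no boundary divisors.

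For $n\in N$, the center of $G_n$ on $R$ is maximal by Lemma~\ref{centers}. It is therefore also the center of every member of $\U$ contained in $G_n$. For consecutive elements $n,m$ of $N$, the rings $G_n$ and $G_m$ contain a common member of $\U$. Thus these $G_n$, and all members of $\U$, have one and the same center $P$. An element of $R$ that is a unit in $W$ is a unit in $G_n$ for all large $n$, so $W$ also has center $P$.

Every ring in $X(D)$ that contains $R$ either equals $W$ or dominates a member of $\U$. By Lemma~\ref{centers}, $P$ is the only prime of $R$ containing $\m_D$. Each element of $1+\m_DR$ is a unit in every member of $\U$, hence in $R$. So $R$ is local. Finally,
$$\Spec R=\{P\}\cup\Spec R[1/x]\cup\Spec R[1/y]$$
is Noetherian.
\end{proof}

The rings in $\R(D)$ are completely integrally closed. Their localizations, however, are subject to no restriction beyond being integrally closed.

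\begin{theorem}\label{localization}
Every integrally closed local overring $S$ of $D$ is the localization of a ring in $\R(D)$ at a prime ideal.
\end{theorem}

\begin{proof}
If $S$ does not dominate $D$, it is a localization of $D$. If $S=\ord_\gamma$, it is a localization of any child of $\gamma$. By Lemma~\ref{centers} we may thus assume that $S$ dominates $D$ and that $S/\m_S$ is algebraic over $k$. Then $S$ is the intersection of the $W\in X(D)$ that dominate it. Let $\Sigma_0$ be the union of their branches. No element of $S$ has a pole at a point of $\Sigma_0$. Hence every $W\in X(D)$ whose branch lies in $\Sigma_0$ contains $S$.

Call $\gamma\in\Sigma_0$ \emph{thin} if it has a child outside $\Sigma_0$. We claim that a thin point has only finitely many children in $\Sigma_0$. An element with a pole at $\ord_\gamma$ has a pole at all but finitely many children of $\gamma$, and a unit of $\ord_\gamma$ is a unit in all but finitely many of them. So if infinitely many children lie in $\Sigma_0$, then $\ord_\gamma$ dominates $S$. Lemma~\ref{centers} then puts every child in $\Sigma_0$. This proves the claim.

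At most two children of $\gamma$ are proximate to a point other than $\gamma$. So each thin $\gamma$ has a child $\beta_\gamma\notin\Sigma_0$ that is proximate only to $\gamma$. Define
$$\U=\{\alpha\mid Q(\alpha)\subseteq\Sigma_0\}\cup\{\beta_\gamma\mid\gamma\text{ is thin}\},\qquad R=\OO_\U.$$
If $\delta\in\Sigma_0$ and $Q(\delta)\not\subseteq\Sigma_0$, there is a thin point $\gamma\ge\delta$. Therefore
$$\Sigma(\U)=\Sigma_0\cup\bigcup_\gamma Q(\beta_\gamma).$$
By Theorem~\ref{tree}, $R\subseteq S$. Let $P=\m_S\cap R$. The ring $R_P$ is residually algebraic over $k$, so it is the intersection of the $W\in X(D)$ that dominate it. To prove $R_P=S$, it suffices to show that each such $W$ has its branch in $\Sigma_0$.

If this fails, $W$ dominates some $\beta=\beta_\gamma$. The ring $\ord_\gamma$ contains a ray in $Q(\beta)$, and it contains children of $\gamma$ outside $\Sigma(\U)$. So it is a boundary divisor of $R$, and it does not dominate $R_P$. By Facts~\ref{treefacts}.3,
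$$\Val(R_P)\cap\Val(\beta)=\Val(R_P)\cap\Zar(\beta).$$
This set is nonempty, open and closed in the connected space $\Val(R_P)$. Hence $\Val(S)\subseteq\Val(R_P)\subseteq\Val(\beta)$. This gives $\beta\in\Sigma_0$, a contradiction.
\end{proof}

The next example shows that Theorem~\ref{runge} does not extend verbatim to all normal Noetherian domains.

\begin{example}\label{nagata}
Nagata \cite[Appendix, Example~7]{Nag} constructs a 2-dimensional normal Noetherian local domain whose completion has exactly two minimal primes $P_1,P_2$. Let $A$ be its Henselization, which is normal and has the same completion.

For each height one prime $\p$ of $A$, the ring $A/\p$ is a Henselian domain of dimension one. So $\p\widehat A$ has a single minimal prime $\widehat\p$. Only finitely many nonmaximal primes contain $P_1+P_2$. After relabeling, we can therefore choose $\p$ with $P_2\not\subseteq\widehat\p$.

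Let $Z=\{V\in\Zar(A)\mid\p\not\subseteq\m_V\}$, a basic closed set. Its complement $\Val(A)\cup\{A_\p\}$ is connected, so $Z$ has no holes. Let $A'$ be the analytic component defined by $P_2$. Then $\p A'$ is $\m_{A'}$-primary, so the complement of $\rho^{-1}(Z)$ is $\Val(A')$, which is a hole. By Theorem~\ref{general}, $\Zar(\OO_Z)\neq Z$.
\end{example}

\begin{remark}
In \cite[Remark~6.21]{HLO} it is proposed to study intersections of 2-dimensional regular local overrings of a regular domain $A$ of dimension 2 that need not be local. Theorem~\ref{runge} determines these intersections. For a nonempty set $\U$ of such overrings, let $Z$ be the closure of $\bigcup_{\alpha\in\U}\Val(\alpha)$. Then $\Zar(\OO_\U)$ is the union of $Z$ and its holes.

In the local case the proof of Corollary~\ref{regularclosed} shows that there are no holes, but in general they do occur. For instance, let $A$ be a polynomial ring in two variables over a field, and let $\U$ consist of its localizations at all maximal ideals except one, $\m$. Then $\OO_\U=A$, and $\Val(A_\m)$ is a hole of $Z$.
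\end{remark}

\end{document}
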